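\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\kk{{\bar k}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\gm{{\mathfrak m}}
\def\gp{{\mathfrak p}}
\def\gb{{\mathfrak b}}
\def\gc{{\mathfrak c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\renewcommand\phi{\varphi}

\begin{document}
\title[Groups of points on abelian varieties and their duals]
{The groups of points on abelian varieties\\ and their duals over finite fields}
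\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary isogeny class of abelian varieties over a finite field $k$
we determine all pairs of groups $(B(k),B^\vee(k))$, where $B$ is in the class
and $B^\vee$ is its dual. If the Weil polynomial has no multiple roots, the
answer is a comparison of a Newton polygon with two explicitly corrected Hodge
polygons. More generally, in every isogeny class we classify the sequences of
Fitting ideals of the Tate modules up to integral closure.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite field $k=\FF_q$ of characteristic $p$ and an abelian variety $A$
over $k$ with Weil polynomial $f$ of degree $d=2\dim A$. We let $B$ run through
the $k$-isogeny class of $A$. For elliptic curves the possible groups $B(k)$
were found by Tsfasman~\cite{Ts}. Rybakov~\cite{Ry10} proved that, if $f$ has no
multiple roots, a group $G$ of order $f(1)$ occurs exactly when for each prime
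$\ell$ the Hodge polygon of its $\ell$-primary part $G_\ell$ is nowhere above the
Newton polygon of $f(1-t)$. Multiple roots were treated for surfaces
in~\cite{Ry12}, for some special shapes of $f$ in~\cite{Ry15}, and for threefolds
by Kotelnikova~\cite{Ko}.

The dual variety $B^\vee$ lies in the same isogeny class, and Poonen asked
whether $B(k)$ and $B^\vee(k)$ must be isomorphic. Counterexamples were given by
Rybakov~\cite[Section 4]{Ry14} and by Marseglia and Springer~\cite{MS}. We
determine exactly how the two groups can differ: we classify the pairs
$(B(k),B^\vee(k))$, with no assumption on $f$. As far as we know, this had not
been done even for $f$ without multiple roots.

It is convenient to replace polygons by their Legendre transforms.

\begin{deff}
A \emph{profile} is a function of a real variable $s\geq0$ of the form
$$\phi(s)=\min_{(i,m)\in\Pi}(m+is),$$
where $\Pi\subset\ZZ_{\geq0}^2$ is a finite set meeting both coordinate axes.
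\end{deff}

A profile is concave and nondecreasing, vanishes at $0$, and takes a constant
value $\phi(\infty)$ for large $s$. Equivalently, a profile is a finite sum
$\sum_{\lambda>0}r_\lambda\min(s,\lambda)$ in which all $r_\lambda$ and
$\lambda r_\lambda$ are nonnegative integers. The numbers $-\lambda$ are the
negative slopes of the lower convex hull of $\Pi$, and the $r_\lambda$ are their
multiplicities.

\begin{deff}
Let $c\geq 0$ be an integer. Two concave piecewise linear functions $\phi,\psi$
on $[0,\infty)$ are \emph{$c$-compatible} if they agree on $[0,c]$ and, in case
$c>0$, their one-sided derivatives satisfy
$$\phi'(c+)+\psi'(c+)\leq\phi'(c-).$$
\end{deff}

Write $[x]_+=\max(x,0)$, and let $n_\alpha$ be the multiplicity of a root
$\alpha$ of $f$. For $0\leq j\leq d$ and a prime $\ell$ put
\begin{gather*}
f_j=\prod_\alpha(t-\alpha)^{[n_\alpha-j]_+}\in\ZZ[t],\\
N_j(s)=\sum_\alpha[n_\alpha-j]_+\min\bigl(s,\ord_\ell(1-\alpha)\bigr),
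\end{gather*}
where $\alpha$ runs through the distinct roots. Thus $N_j$ is the profile of the
Newton polygon of $f_j(1-t)$. For a group
$G=\oplus_{i=1}^d\ZZ/\ell^{m_i}\ZZ$ with \emph{exponents}
$0\leq m_1\leq\dots\leq m_d$ put $e_j(G)=m_1+\dots+m_{d-j}$. The Hodge polygon
of $G$ joins the points $(j,e_j(G))$. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be the Weil polynomial of any abelian variety $A$ over $k$. Let $G$ and
$H$ be abelian groups of order $f(1)$, each generated by $d$ elements. There is
a variety $B$ isogenous to $A$ with $B(k)\cong G$ and $B^\vee(k)\cong H$ if and
only if for every prime $\ell$ dividing $f(1)$ there are profiles
$\phi_j,\psi_j$, $0\leq j\leq d$, equal to zero for $j=0$ and $j=d$, such that
\begin{enumerate}
\item for every $s\geq 0$ the sequences $N_j(s)+\phi_j(s)$ and
$N_j(s)+\psi_j(s)$ are convex in $j$;
\item $N_j(\infty)+\phi_j(\infty)=e_j(G_\ell)$ and
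$N_j(\infty)+\psi_j(\infty)=e_j(H_\ell)$ for all $j$;
\item $\phi_j$ and $\psi_j$ are $c$-compatible for all $j$, where
$c=\ord_\ell(q-1)$.
\end{enumerate}
\end{thm}

\begin{rem}
This is a finite test. By (1) we have $\phi_j,\psi_j\leq N_0$, so the
corresponding lattice polygons lie in the rectangle
$[0,d]\times[0,\ord_\ell f(1)]$. The proof also shows that if $H$, the $\psi_j$
and (3) are omitted, one gets a criterion for $B(k)$ alone. When all slopes are
integers, (1) is the nonnegativity of the vacancy numbers in the
Kirillov--Reshetikhin theory of rigged configurations (see~\cite{KSS}). We do
not use that theory.
\end{rem}

Under the hypothesis of~\cite{Ry10} the auxiliary profiles can be eliminated.
Fix $\ell$, and let $c=\ord_\ell(q-1)$. For $i\geq1$ let $a_i$ (resp.\ $b_i$) be
the number of exponents of $G_\ell$ (resp.\ $H_\ell$) that are at least $i$. Put
$s_-=\min(s,c)$ and $s_+=\max(s,c)$, and for integers $s\geq0$ define
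\begin{equation}\label{theta}
\Theta_{G,H}(s)=\sum_{i=1}^{s}a_i+
\sum_{u=1}^{s_-}\bigl[a_{s_++u}+b_{c+u}-a_{s_-+1-u}\bigr]_+ .
\end{equation}

\begin{thm}\label{sqfree}
Assume that all roots of $f$ are simple, and let $G$ and $H$ be abelian groups
of order $f(1)$. There is a variety $B$ isogenous to $A$ with $B(k)\cong G$ and
$B^\vee(k)\cong H$ if and only if $G/(q-1)G\cong H/(q-1)H$ and
$$N_0(s)\geq\max\bigl(\Theta_{G,H}(s),\Theta_{H,G}(s)\bigr)$$
for all primes $\ell$ and all integers $s\geq1$.
\end{thm}

The first sum in~\eqref{theta} is the profile of the Hodge polygon, and the
condition of~\cite{Ry10} says that $N_0(s)\geq a_1+\dots+a_s$ for all $s$. The
examples below show that the second sum is needed, and that
Theorem~\ref{sqfree} is false for multiple roots. In both of them $A$ is a
product of ordinary elliptic curves, $\ell=3$, and $c=1$.

\begin{ex}
Let $q=31$ and $f=(t^2-5t+31)(t^2+t+31)$. The numbers $\ord_3(1-\alpha)$ are
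$\frac12,\frac12,1,2$, so the group $G_3=(\ZZ/9\ZZ)^2$ occurs. If $H_3=G_3$, then
$\Theta_{G,H}(1)=4>3=N_0(1)$. Therefore \emph{every} $B$ in this class with
$B(k)_3\cong(\ZZ/9\ZZ)^2$ has $B^\vee(k)_3\cong\ZZ/3\ZZ\oplus\ZZ/27\ZZ$.
\end{ex}

\begin{ex}
Let $q=13$ and $f=(t^2-5t+13)^2(t^2+4t+13)^2$. Here $\ord_3(1-\alpha)=1$ for all
$\alpha$. Let $G_3$ and $H_3$ have nonzero exponents $1,1,1,1,4$ and $1,1,2,2,2$.
By~\cite{Ry10}, each of them occurs for a product of two surfaces, and the
conditions of Theorem~\ref{sqfree} hold at $3$. But the pair does not occur.
Indeed, $e_1(G_3)=4=N_1(\infty)$ forces $\phi_1=0$. Then $\psi_1=0$ by
compatibility, whereas $e_1(H_3)=6$.
\end{ex}

We deduce Theorem~\ref{main} from a classification of finer invariants. Let
$\gm$ be a maximal ideal of $\ZZ[t]$ with $t\notin\gm$, let $\ell$ be its residue
characteristic, and let $R$ be the completion of $\ZZ[t]$ at $\gm$. The
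$\gm$-primary summand $T_\gm(B)$ of the Tate module $T_\ell(B)$ is an
$R$-module, with $t$ acting as Frobenius. Let $P_j\in\ZZ[t]$ be the product of
the $t-\alpha$ with $n_\alpha=j$. A bar over an ideal denotes integral closure.

\begin{thm}\label{fitt}
For every $B$ isogenous to $A$ the Fitting ideals of $T_\gm(B)$ have the form
$\Fitt_j T_\gm(B)=f_j\gb_j(B)$, where the ideals $\gb_j(B)$ have finite index in
$R$, and $\gb_0(B)=\gb_d(B)=R$.

Let $\gb_0,\dots,\gb_d$ be ideals of finite index in $R$ with $\gb_0=\gb_d=R$.
There is a variety $B$ isogenous to $A$ with
$\overline{\gb_j(B)}=\overline{\gb_j}$ for all $j$ if and only if
\begin{equation}\label{cond}
P_j\,\gb_{j-1}\gb_{j+1}\subset\overline{\gb_j^2}\qquad\text{for }0<j<d.
\end{equation}
Such sequences can be prescribed independently at finitely many $\gm$.
\end{thm}

The same invariants govern the $\ell$-torsion of $B$ and, apart from some small
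primes, its groups of points over all finite extensions of $k$; see Section~6.

The idea of studying Tate modules through square presentation matrices is
Rybakov's~\cite{Ry12,Ry14,Ry15}. Our new tool is Theorem~\ref{matrix}, which
constructs a matrix with prescribed integral closures of all its ideals of
minors. Its proof treats integrally closed ideals as line bundles on a blow-up,
following Zariski and Lipman~\cite{Li}.

\section{Preliminaries}
We recall some standard facts; see~\cite{Mu,WM} and~\cite[Sections 2 and 3]{Ry10}.
Let $F$ be the Frobenius endomorphism of $B$, and let
$T_\ell(B)=\varprojlim B(\kk)[\ell^r]$. For $\ell\neq p$ this is a free
$\ZZ_\ell$-module of rank $d$, on which $F$ is semisimple with characteristic
polynomial $f$. Hence the squarefree polynomial $P=P_1\cdots P_d$ vanishes at the
endomorphism $F$. The module $T_p(B)$ is free of smaller rank, and $f$ is the
product of $\det(t-F|T_p(B))$ and a polynomial congruent to a power of $t$
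modulo $p$. The map $\alpha\mapsto q/\alpha$ permutes the roots of $f$ and
preserves their multiplicities. We have isomorphisms of groups
\begin{equation}\label{points}
\begin{aligned}
B(k)_\ell&\cong T_\ell(B)/(F-1)T_\ell(B)&&\text{for all }\ell,\\
B^\vee(k)_\ell&\cong T_\ell(B)/(F-q)T_\ell(B)&&\text{for }\ell\neq p.
\end{aligned}
\end{equation}
The second follows from the first, because Frobenius acts on
$T_\ell(B^\vee)=\Hom(T_\ell(B),\ZZ_\ell(1))$ as the transpose of $qF^{-1}$, and
transposition preserves elementary divisors.

The ring $\ZZ_\ell[t]/(f)$ is a product of local rings, so
$T_\ell(B)=\oplus_{\gm\ni\ell}T_\gm(B)$. Fix $\gm$ and $R$ as in the
introduction. Then $R$ is a regular local ring of dimension two, and $R/\ell R$
is a discrete valuation ring. The next lemma is well known
(compare~\cite[Section 2]{Ry10}).

\begin{lemma}\label{isog}
Let $T$ be an $R$-module, free of finite rank over $\ZZ_\ell$, with
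$T[1/\ell]\cong T_\gm(A)[1/\ell]$. Then there is an isogeny $A\to B$ with \'etale
kernel of $\ell$-power order such that $T_\gm(B)\cong T$, and
$T_{\gm'}(B)\cong T_{\gm'}(A)$ for all $\gm'\neq\gm$.
\end{lemma}
\begin{proof}
After scaling by a power of $\ell$ we may assume that
$T_\gm(A)\subset T\subset T_\gm(A)[1/\ell]$. Then $T/T_\gm(A)$ is a finite
$F$-stable subgroup of $T_\ell(A)[1/\ell]/T_\ell(A)=A(\kk)_\ell$. It defines an
\'etale subgroup scheme of $A$ over $k$, and we take the quotient by it.
\end{proof}

By a \emph{valuation} of a noetherian domain $R$ we mean a real-valued valuation
$v$ of its fraction field that is nonnegative on $R$. For a nonzero ideal $J$
let $v(J)$ be the least value of $v$ on $J$; it is attained on any finite set of
generators. An element $x$ lies in $\overline J$ if and only if $v(x)\geq v(J)$
for all $v$ \cite[Section 6.8]{HS}. For a matrix $M$ we denote by $I_i(M)$ the
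ideal generated by its minors of size $i$, with $I_0(M)=R$. If $T$ is the
cokernel of a $d\times d$ matrix $M$, then $\Fitt_jT=I_{d-j}(M)$.

\section{Matrices with prescribed ideals of minors}

\begin{thm}\label{matrix}
Let $R$ be a regular local ring of dimension two with arbitrary residue field.
Let $J_0,\dots,J_d$ be nonzero ideals such that $J_0=R$ and $J_d$ is principal.
There is a $d\times d$ matrix $M$ over $R$ with
$\overline{I_i(M)}=\overline{J_i}$ for all $i$ if and only if
$J_{i-1}J_{i+1}\subset\overline{J_i^2}$ for $0<i<d$.
\end{thm}

We need three lemmas. A \emph{flag} in a vector bundle $\cF$ of rank $d$ is a
chain of subbundles $0=\cF_0\subset\dots\subset\cF_d=\cF$ whose successive
quotients are line bundles.

\begin{lemma}\label{line}
Let $l_0,\dots,l_d$ be nonnegative integers with $l_0=l_d=0$. On $\PP^1$ over any
field, the trivial bundle $\cO^d$ has a flag with
$\cF_i/\cF_{i-1}\cong\cO(l_{i-1}-l_i)$.
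\end{lemma}
\begin{proof}
We use induction on $\sum l_i$, the case $\sum l_i=0$ being clear. Let $i$ be the
first index at which $l_i$ is maximal, and take a flag for the sequence with
$l_i$ replaced by $l_i-1$. Then $\cF_{i+1}/\cF_{i-1}$ has a subbundle $\cO(a)$
with quotient $\cO(b)$, where
$$a=l_{i-1}-l_i+1\leq0,\qquad b=l_i-1-l_{i+1}\geq-1.$$
Write $\cF_{i+1}/\cF_{i-1}\cong\cO(u)\oplus\cO(w)$. Each summand receives a
nonzero map from $\cO(a)$ or from $\cO(b)$, so $u,w\geq\min(a,b)\geq a-1$. The
forms $X_0^{u-a+1}$ and $X_1^{w-a+1}$ have no common zero. They embed $\cO(a-1)$
in $\cF_{i+1}/\cF_{i-1}$ with quotient $\cO(b+1)$. Replace $\cF_i$ by the
preimage of this subbundle.
\end{proof}

Let $X\to\Spec R$ be a composition of blow-ups of closed points. The scheme $X$
is regular, and $H^0(X,\cO_X)=R$. Let $Z_1,\dots,Z_r$ be the integral curves in
its closed fibre. Each of them is a projective line over a finite extension of
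the residue field of $R$. The following fact is classical (compare~\cite{Sc}).

\begin{lemma}\label{triv}
A vector bundle $\cF$ on $X$ that is trivial on each $Z_\nu$ is trivial.
\end{lemma}
\begin{proof}
We use induction on the number of blow-ups; on $\Spec R$ every bundle is
trivial. Let $\sigma:X\to X'$ be the last blow-up, with centre $z$ and
exceptional curve $Z$ defined by the ideal $\cI$. Since
$\cI^n/\cI^{n+1}\cong\cO_Z(n)$, we have $H^1(Z,\cF\otimes\cI^n/\cI^{n+1})=0$ for
$n\geq0$. By the theorem on formal functions \cite[III.11.1]{Ha}, the map
$(\sigma_*\cF)_z\to H^0(Z,\cF|_Z)$ is surjective. Lift a basis of $\cF|_Z$. As
$\sigma$ is proper, the lifts form a basis of $\cF$ over $\sigma^{-1}(U)$ for
some neighbourhood $U$ of $z$. Thus $\cF\cong\sigma^*\cF'$ for a bundle $\cF'$
on $X'$. Every integral curve in the closed fibre of $X'$ is isomorphic to its
strict transform, so $\cF'$ is trivial on it. The induction hypothesis applies
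to $\cF'$.
\end{proof}

\begin{lemma}\label{flag}
Let $L_0,\dots,L_d$ be globally generated line bundles on $X$, with $L_0$ and
$L_d$ trivial. Then $\cO_X^d$ has a flag with
$\cF_i/\cF_{i-1}\cong L_{i-1}\otimes L_i^{-1}$.
\end{lemma}
\begin{proof}
We first show that for any vector bundle $\cG$ on $X$ the map
\begin{equation}\label{onto}
H^1(X,\cG)\to\oplus_\nu H^1(Z_\nu,\cG|_{Z_\nu})
\end{equation}
is surjective. Let $\cG'$ be the image of $\cG$ in $\oplus_\nu\cG|_{Z_\nu}$. The
fibres of $X\to\Spec R$ have dimension at most one, so $H^2$ of any coherent
sheaf on $X$ vanishes \cite[III.11.2]{Ha}. Thus $H^1(X,\cG)$ maps onto
$H^1(X,\cG')$. The sheaf $(\oplus_\nu\cG|_{Z_\nu})/\cG'$ is supported at finitely
many closed points, so $H^1(X,\cG')$ maps onto the target of~\eqref{onto}.

Put $Q_i=L_{i-1}\otimes L_i^{-1}$. The degrees of the $L_i$ on $Z_\nu$ are
nonnegative. By Lemma~\ref{line}, there is a flag $\cF_{i,\nu}$ in
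$\cO_{Z_\nu}^d$ with quotients $Q_i|_{Z_\nu}$. We construct bundles $\cF_i$ on
$X$ with $\cF_i|_{Z_\nu}\cong\cF_{i,\nu}$ for all $\nu$, starting from
$\cF_0=0$. Given $\cF_{i-1}$, the extension $\cF_{i,\nu}$ of $Q_i|_{Z_\nu}$ by
$\cF_{i-1,\nu}$ defines a class in $H^1(Z_\nu,\cG|_{Z_\nu})$, where
$\cG=Q_i^{-1}\otimes\cF_{i-1}$. Since~\eqref{onto} is surjective, all these
classes are restrictions of the class of a single extension
$$0\to\cF_{i-1}\to\cF_i\to Q_i\to0.$$
The last bundle $\cF_d$ is trivial on every $Z_\nu$, and hence trivial by
Lemma~\ref{triv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
Over the ring of a valuation $v$, a nonsingular matrix $M$ has a Smith normal
form, and $v(I_i(M))$ is the sum of the $i$ smallest valuations of its diagonal
entries. This is a convex function of $i$, so the condition is necessary.

Suppose that the condition holds. Each $J_i$ is the product of a principal ideal
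and an ideal of finite colength. By Zariski's principalization theorem
\cite{St}, there is a composition $X\to\Spec R$ of blow-ups of closed points
such that all the ideals $L_i=J_i\cO_X$ are invertible. They are globally
generated, and $L_0$ and $L_d$ are trivial as line bundles. Consider the
invertible fractional ideals $D_i=L_iL_{i-1}^{-1}$. The hypothesis, applied to
the valuations of the prime divisors of $X$, gives $L_{i-1}L_{i+1}\subset L_i^2$.
Therefore
\begin{equation}\label{chain}
\cO_X\supset D_1\supset D_2\supset\dots\supset D_d.
\end{equation}
By Lemma~\ref{flag}, there is a flag in $\cO_X^d$ with
$\cF_i/\cF_{i-1}\cong D_i^{-1}$. Put
$$\cN=D_1\cF_1+D_2\cF_2+\dots+D_d\cF_d\subset\cO_X^d.$$
Locally on $X$, choose generators $\delta_i$ of $D_i$ and a basis
$w_1,\dots,w_d$ of $\cO_X^d$ such that $w_1,\dots,w_i$ span $\cF_i$.
By~\eqref{chain}, the vectors $\delta_iw_i$ form a basis of $\cN$. It follows
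that $\cN$ is a vector bundle, and that the sheaves $\cN\cap\cF_i$ form a flag in
it with quotients
$$D_i\otimes(\cF_i/\cF_{i-1})\cong\cO_X.$$
On a projective line an iterated extension of trivial bundles is trivial. Hence
$\cN\cong\cO_X^d$ by Lemma~\ref{triv}.

The composition $\cO_X^d\cong\cN\subset\cO_X^d$ is a matrix $M$ over
$H^0(X,\cO_X)=R$. Locally on $X$ it is equivalent to
$\diag(\delta_1,\dots,\delta_d)$, so
$$I_i(M)\cO_X=D_1\cdots D_i=J_i\cO_X.$$
Since $X$ is proper over $R$, every valuation $v$ of $R$ has a centre on $X$.
Thus $v(I_i(M))=v(J_i)$ for all $v$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fitt}]
The $R$-module $T_\gm(B)$ is the cokernel of the matrix $t-F$, where $F$ is
written in a basis of $T_\ell(B)$. If $\ell=p$, we add an identity block to make
its size $d$. Since $t\notin\gm$, the determinant is $f$ times a unit of $R$.

The ring $R/(P)$ is a direct factor (possibly zero) of $\ZZ_\ell[t]/(P)$, so it
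is reduced. Thus a height one prime $\gp$ of $R$ containing $f$ contains $P_n$
for exactly one $n=n(\gp)$, and both $P_n$ and $P$ generate $\gp R_\gp$. If
$f\notin\gp$, put $n(\gp)=0$. The localization $T_\gm(B)_\gp$ has length
$\ord_\gp f=n(\gp)$ and is killed by $P$. Hence
\begin{equation}\label{generic}
T_\gm(B)_\gp\cong(R_\gp/\gp R_\gp)^{n(\gp)},
\end{equation}
and $\ord_\gp\Fitt_jT_\gm(B)=[n(\gp)-j]_+=\ord_\gp f_j$. As $R$ is factorial,
$\Fitt_jT_\gm(B)=f_j\gb_j(B)$, where $\gb_j(B)$ lies in no prime of height one.
This proves the first assertion.

We have $f_{j-1}f_{j+1}=P_jf_j^2$. So~\eqref{cond} is the condition of
Theorem~\ref{matrix} for the ideals $J_{d-j}=f_j\gb_j$; in particular, it is
necessary. If it holds, let $M$ be a matrix given by Theorem~\ref{matrix}, and
let $T$ be its cokernel. Then $\det M$ is $f$ times a unit, so $T$ is an
$R/(f)$-module, finitely generated over $\ZZ_\ell$. The reduction of $M$ modulo
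$\ell$ is injective, so $T$ has no $\ell$-torsion by the snake lemma. For every
$\gp$ of height one we have $\ord_\gp\Fitt_jT=[n(\gp)-j]_+$. Thus $T_\gp$ is
isomorphic to the module~\eqref{generic}.

The ring $(R/(f))[1/\ell]$ is artinian, and its primes are the height one primes
of $R$ containing $f$. Therefore
$T[1/\ell]\cong\oplus_\gp T_\gp\cong T_\gm(A)[1/\ell]$. Lemma~\ref{isog} gives a
variety $B$ with $T_\gm(B)\cong T$, and then $v(\gb_j(B))=v(\gb_j)$ for all $v$.
The summands at the other maximal ideals are unchanged, so we can treat several
ideals $\gm$ one after another.
\end{proof}

\section{The groups of points}
Fix a prime $\ell$, and let $c=\ord_\ell(q-1)$. Let $a=1$ or $a=q$, where the
second value is allowed only for $\ell\neq p$. For $\gm=(\ell,t-a)$ we have
$R=\ZZ_\ell[[t-a]]$. If $c>0$, both values of $a$ give the same $\gm$ and $R$.
For $s\geq0$ consider the Gauss valuation
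$$v_{a,s}\Bigl(\sum_i Q_i(t-a)^i\Bigr)=\min_i(\ord_\ell Q_i+is)$$
of $R$. For a polynomial $Q=u\prod(t-\beta)$ we have
\begin{equation}\label{roots}
v_{a,s}(Q)=\ord_\ell u+\sum_\beta\min\bigl(s,\ord_\ell(a-\beta)\bigr).
\end{equation}
If $\ell\neq p$, then $\ord_\ell(q-\alpha)=\ord_\ell(1-q/\alpha)$ for every root
$\alpha$ of $f$. Hence $v_{a,s}(f_j)=N_j(s)$ for both values of $a$.

Fitting ideals commute with base change. So the image of $f_j\gb_j(B)$ in
$R/(t-a)=\ZZ_\ell$ is the $j$-th Fitting ideal of the finite group
$T_\ell(B)/(F-a)T_\ell(B)$. This means that
\begin{equation}\label{limit}
e_j\bigl(T_\ell(B)/(F-a)T_\ell(B)\bigr)
=N_j(\infty)+\lim_{s\to\infty}v_{a,s}(\gb_j(B)).
\end{equation}

\begin{lemma}\label{minimum}
Given finitely many $c$-compatible pairs $(\phi_i,\psi_i)$, the functions
$\phi=\min_i\phi_i$ and $\psi=\min_i\psi_i$ are $c$-compatible.
\end{lemma}
\begin{proof}
They agree on $[0,c]$. If $c>0$, choose $i$ with $\phi_i(c)=\phi(c)$. Then
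$\phi'(c+)\leq\phi_i'(c+)$, $\psi'(c+)\leq\psi_i'(c+)$, and
$\phi'(c-)\geq\phi_i'(c-)$.
\end{proof}

\begin{prop}\label{ideals}
\begin{enumerate}
\item[(i)] If $\gb\subset R$ is an ideal of finite index, then
$s\mapsto v_{a,s}(\gb)$ is a profile. If $c>0$, the profiles for $a=1$ and $a=q$
are $c$-compatible.
\item[(ii)] For every profile $\phi$ there is an ideal $\gc_a(\phi)$ of finite
index such that $v(\gc_a(\phi))=\phi(v(t-a))$ for all valuations $v$ with
$v(\ell)=1$.
\item[(iii)] Let $c>0$, and let $\phi,\psi$ be $c$-compatible profiles. There is
an ideal $\gb$ of finite index such that for all valuations $v$ with $v(\ell)=1$
$$v(\gb)=\begin{cases}
\phi(v(t-1))&\text{if }v(t-1)\geq v(t-q),\\
\psi(v(t-q))&\text{if }v(t-q)\geq v(t-1).\end{cases}$$
\end{enumerate}
\end{prop}
\begin{proof}
(i) The ideal $\gb$ is generated by finitely many nonzero polynomials, among
them a power of $\ell$ and a power of $t-a$. This gives the first claim. Let
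$c>0$, and let $Q$ be one of the generators. The functions $v_{1,s}(Q)$ and
$v_{q,s}(Q)$ agree on $[0,c]$ by~\eqref{roots}. Their right derivatives at $c$
count the roots $\beta$ with $\ord_\ell(1-\beta)>c$ and with
$\ord_\ell(q-\beta)>c$ respectively. These are disjoint subsets of the set of
roots with $\ord_\ell(1-\beta)\geq c$, which is counted by the left derivative.
Now apply Lemma~\ref{minimum}.

(ii) If $\phi$ is defined by a set $\Pi$, take the ideal generated by the
elements $\ell^m(t-a)^i$ with $(i,m)\in\Pi$.

(iii) Write $\phi=\sum r_\lambda\min(s,\lambda)$, and let $\phi^+$ be the sum of
the terms with $\lambda>c$. Define $\psi^+$ in the same way. On $[0,c]$ these
two functions are linear, with slopes $\phi'(c+)$ and $\psi'(c+)$. Put
$$\theta(s)=\phi(s)-\phi^+(s)-\psi^+(\min(s,c)).$$
The coefficient of $\min(s,c)$ in $\theta$ is
$\phi'(c-)-\phi'(c+)-\psi'(c+)\geq0$, and its other terms are the terms of $\phi$
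with $\lambda<c$. So $\theta$ is a profile. It is constant on $[c,\infty)$, and
does not change if $\phi$ and $\psi$ are interchanged. Let
$$\gb=\gc_1(\theta)\,\gc_1(\phi^+)\,\gc_q(\psi^+).$$
If $s=v(t-1)\geq v(t-q)$, then $v(t-q)=\min(s,c)$, and
$$v(\gb)=\theta(s)+\phi^+(s)+\psi^+(\min(s,c))=\phi(s).$$
The other case is the same, since $\theta(\min(s,c))=\theta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $B$ exists, and fix $\ell$. Let $\gm=(\ell,t-1)$, and put
$\phi_j(s)=v_{1,s}(\gb_j(B))$. If $c>0$, put $\psi_j(s)=v_{q,s}(\gb_j(B))$, and
if $c=0$, put $\psi_j(s)=v_{1,s}(\gb_j(B^\vee))$. By
Proposition~\ref{ideals}(i), these are profiles satisfying (3). Condition (1)
follows from~\eqref{cond}, because
\begin{equation}\label{second}
v_{a,s}(P_j)=N_{j-1}(s)-2N_j(s)+N_{j+1}(s).
\end{equation}
Condition (2) follows from~\eqref{points} and~\eqref{limit}.

Conversely, suppose that the profiles are given. Let $\ell$ divide $f(1)$, and
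assume first that $c>0$. Let $\gb_j$ be the ideal attached to $(\phi_j,\psi_j)$
by Proposition~\ref{ideals}(iii), so that $\gb_0=\gb_d=R$. To
prove~\eqref{cond}, we must check that
\begin{equation}\label{check}
v(P_j)+v(\gb_{j-1})+v(\gb_{j+1})\geq2v(\gb_j)
\end{equation}
for every valuation $v$ of $R$. If $v(\ell)=0$, the right hand side is zero.
Otherwise we may assume that $v(\ell)=1$. Suppose that $s=v(t-1)\geq v(t-q)$.
Then $v(\gb_i)=\phi_i(s)$ for all $i$, and $v(P_j)\geq v_{1,s}(P_j)$ by the
ultrametric inequality. So~\eqref{check} follows from~\eqref{second} and (1).
If $v(t-q)\geq v(t-1)$, we argue in the same way with $\psi_i$ and $v_{q,s}$.

If $c=0$, take the ideals $\gc_1(\phi_j)$ at $(\ell,t-1)$. If in addition
$\ell\neq p$, take the ideals $\gc_q(\psi_j)$ at the different maximal ideal
$(\ell,t-q)$. The same argument, with Proposition~\ref{ideals}(ii), shows that
these sequences satisfy~\eqref{cond}.

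By Theorem~\ref{fitt}, a single variety $B_1$ realizes all the chosen sequences
up to integral closure. By~\eqref{points}, \eqref{limit} and (2), we have
$B_1(k)\cong G$, and $B_1^\vee(k)_\ell\cong H_\ell$ for $\ell\neq p$. If $p$ does
not divide $f(1)$, we are done. Otherwise apply the proof of Theorem~\ref{fitt}
to $B_1^\vee$ and the ideals $\gc_1(\psi_j)$ at $(p,t-1)$. We get an isogeny
$B_1^\vee\to C$ with \'etale kernel of $p$-power order such that $C(k)\cong H$.
Let $B=C^\vee$. The kernel of the dual isogeny $B\to B_1$ is the Cartier dual of
an \'etale $p$-group, so it is connected. Thus $B(\kk)\to B_1(\kk)$ is an
isomorphism of Galois modules, and $B(k)\cong G$.
\end{proof}

\section{Commutative endomorphism algebras}
In this section we prove Theorem~\ref{sqfree}. We fix $\ell$ and keep the
notation of~\eqref{theta}. The necessity of the conditions holds for any $f$.

\begin{prop}\label{necessary}
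Let $G=B(k)$ and $H=B^\vee(k)$. Then $G/\ell^cG\cong H/\ell^cH$, and
$N_0(s)\geq\Theta_{G,H}(s)$ for all integers $s\geq1$.
\end{prop}
\begin{proof}
Put $x=t-1$ and $\gamma=q-1$. Multiply the matrix $t-F$ on $T_\ell(B)$ on both
sides by invertible matrices over $\ZZ_\ell$ to bring it to the form
$M(x)=D+xC$, where $D=\diag(\ell^{m_i})$ and $C$ has entries in $\ZZ_\ell$. The
cokernel of $M(0)$ is $G_\ell$. If $c>0$, then $\ell\neq p$, and the cokernel of
$M(\gamma)$ is $H_\ell$. The first claim follows from
$M(0)\equiv M(\gamma)\bmod\ell^c$.

The valuation $v=v_{1,s}$ of $\QQ_\ell(x)$ is discrete with uniformizer $\ell$.
Let $\cO$ be its ring, and let $r_i$ be the number of elementary divisors of
$M(x)$ over $\cO$ divisible by $\ell^i$. Then
$N_0(s)=v(\det M(x))=\sum_{i\geq1}r_i$. Since $M(x)\equiv D\bmod\ell^s$, we have
$r_i=a_i$ for $i\leq s$. It remains to show that for $1\leq u\leq s_-$
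\begin{equation}\label{rank}
r_{s+u}\geq a_{s_++u}+b_{c+u}-w,\qquad\text{where }w=a_{s_-+1-u}.
\end{equation}

Write $D=D_1\oplus D_2$, where $D_1$ contains the exponents $m_i\leq s_--u$, so
that $D_2$ has size $w$. Let $C_{ij}$ be the corresponding blocks of $C$. Let $z$
be one of $0,\gamma,x$; then $v(z)\geq s_-$. The block $U(z)=D_1+zC_{11}$ is the
product of $D_1$ and the matrix $1+zD_1^{-1}C_{11}$, which is invertible over
$\cO$. So the entries of $U(z)^{-1}$ have valuation at least $u-s_-$, and the
off-diagonal blocks of $M(z)$ can be cleared over $\cO$. Thus $M(z)$ is
equivalent to $D_1\oplus S(z)$, where
$$S(z)=D_2+zC_{22}-z^2C_{21}U(z)^{-1}C_{12}.$$
From $xU(\gamma)-\gamma U(x)=(x-\gamma)D_1$ we get
\begin{multline*}
S(x)=\Bigl(1-\frac x\gamma\Bigr)S(0)+\frac x\gamma S(\gamma)\\
-x(x-\gamma)\,C_{21}U(x)^{-1}D_1U(\gamma)^{-1}C_{12}.
\end{multline*}
The matrix $U(x)^{-1}D_1$ is integral and $v(x-\gamma)=s_-$, so the last term
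has entries in $\ell^{s+u}\cO$. Next, $v(1-x/\gamma)=s-s_+$, and $S(0)$ has
$a_{s_++u}$ elementary divisors divisible by $\ell^{s_++u}$. So, up to a matrix
with entries in $\ell^{s+u}\cO$, the first term has rank $w-a_{s_++u}$.
Similarly, $v(x/\gamma)=s-c$, and $S(\gamma)$ has $b_{c+u}$ elementary divisors
divisible by $\ell^{c+u}$. So, up to such a matrix, the second term has rank
$w-b_{c+u}$. Therefore the $w\times w$ matrix $S(x)$ is congruent modulo
$\ell^{s+u}\cO$ to a matrix, necessarily integral, of rank at most
$2w-a_{s_++u}-b_{c+u}$. This proves~\eqref{rank}.
\end{proof}

From now on we extend $\Theta_{G,H}$ to real $s\geq0$ by linear interpolation.

\begin{lemma}\label{profile}
Let $G$ and $H$ be finite abelian $\ell$-groups, not necessarily of the same
order, with $G/\ell^cG\cong H/\ell^cH$. Then $\Theta_{G,H}$ and $\Theta_{H,G}$
are $c$-compatible profiles, and $\Theta_{G,H}(\infty)=\ord_\ell|G|$.
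\end{lemma}
\begin{proof}
The case $c=0$ is clear, so let $c>0$. We have $a_i=b_i$ for $i\leq c$. In every
term of the second sum in~\eqref{theta},
\begin{equation}\label{order}
a_{s_++u}\leq a_{c+1},\quad b_{c+u}\leq b_{c+1},\quad
a_{s_-+1-u}\geq a_c\geq\max(a_{c+1},b_{c+1}).
\end{equation}
So this sum vanishes for large $s$, which gives the last claim. Let $m_i$ and
$m_i'$ be the exponents of $G$ and $H$. Put
$$\Phi(s)=\sum_i\min(s,m_i),\qquad\Psi(s)=\sum_i\min(s,m_i'),$$
and
$$h=\Phi'(c+)+\Psi'(c+)-\Phi'(c-)=a_{c+1}+b_{c+1}-a_c.$$
If $h\leq0$, then $\Theta_{G,H}=\Phi$ and $\Theta_{H,G}=\Psi$ by~\eqref{order},
and the lemma holds.

Let $h>0$. Pad the two lists of exponents so that each contains exactly $h$
zeros; their exponents less than $c$ are then the same. Form a list of pairs of
functions $(\xi,\eta)$ of $s$, consisting of
\begin{enumerate}
\item[(a)] $([m-s_+]_+,\ m-c)$ for each exponent $m>c$ of $G$;
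\item[(b)] $(m-c,\ [m-s_+]_+)$ for each exponent $m>c$ of $H$;
\item[(c)] $([s_--m]_+,\ [s_--m]_+)$ for each exponent $m<c$ of $G$.
\end{enumerate}
For a sublist $I$ of size $h$ let $(\Phi_I,\Psi_I)$ be the sum of $(\Phi,\Psi)$
and the members of $I$. Adding a member of type (a) replaces the term
$\min(s,m)$ of $\Phi$ by $\min(s,c)$, and adds the constant $m-c$ to both
functions. Type (b) is symmetric. Adding a member of type (c) replaces
$\min(s,m)$ by $\min(s,c)$ in both functions. Each of these steps keeps the
functions concave and equal on $[0,c]$, and decreases
$\Phi'(c+)+\Psi'(c+)-\Phi'(c-)$ by one. Hence $\Phi_I$ and $\Psi_I$ are
$c$-compatible. By Lemma~\ref{minimum}, so are $\min_I\Phi_I$ and
$\min_I\Psi_I$.

Let $s$ be an integer. For an integer $u\geq1$ let $\rho(u)$ be the number of
members of the list with $\xi(s)<u$. The sum of the $h$ smallest numbers
$\xi(s)$ equals $\sum_{u\geq1}[h-\rho(u)]_+$. For $u>s_-$ the zero exponents give
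$\rho(u)\geq h$. For $u\leq s_-$, counting the three types separately, we find
$$\rho(u)=(a_{c+1}-a_{s_++u})+(b_{c+1}-b_{c+u})+(a_{s_-+1-u}-a_c).$$
Thus $h-\rho(u)=a_{s_++u}+b_{c+u}-a_{s_-+1-u}$, and
$\min_I\Phi_I(s)=\Theta_{G,H}(s)$. In the same way,
$\min_I\Psi_I(s)=\Theta_{H,G}(s)$.

Linear interpolation of a concave function at the integers preserves concavity,
does not increase the right derivative at $c$, and does not decrease the left
one. So $\Theta_{G,H}$ and $\Theta_{H,G}$ are $c$-compatible. They are concave,
vanish at $0$, are eventually constant, and have integral vertices; hence they
are profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sqfree}]
The conditions are necessary by Proposition~\ref{necessary} applied to $B$ and
to $B^\vee$. Suppose that they hold. For each $\ell$ we have
$a_1,b_1\leq N_0(1)\leq d$, so $G$ and $H$ are generated by $d$ elements.

Fix $\ell$. Let $G^j$ and $H^j$ be obtained from $G_\ell$ and $H_\ell$ by
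deleting the $j$ largest exponents. This replaces $a_i$ and $b_i$ by $[a_i-j]_+$
and $[b_i-j]_+$, so Lemma~\ref{profile} applies to $G^j$ and $H^j$. For
$x,y\leq z$ we have
$$\bigl[[x-j]_++[y-j]_+-[z-j]_+\bigr]_+=[x+y-z-j]_+.$$
Indeed, this is clear if $x,y\geq j$, and otherwise both sides vanish. In view
of~\eqref{order}, for integers $s$ we get
$$\Theta_{G^j,H^j}(s)=\sum_{i=1}^s[a_i-j]_+
+\sum_{u=1}^{s_-}\bigl[a_{s_++u}+b_{c+u}-a_{s_-+1-u}-j\bigr]_+.$$
This is convex in $j$, and by interpolation the same is true for real $s$.

Put $\phi_0=\psi_0=0$, and for $1\leq j\leq d$ put $\phi_j=\Theta_{G^j,H^j}$ and
$\psi_j=\Theta_{H^j,G^j}$. We have $\phi_d=\psi_d=0$, and $N_j=0$ for $j\geq1$.
By Lemma~\ref{profile}, conditions (2) and (3) of Theorem~\ref{main} hold. Since
$N_0$ is concave, the inequality $N_0\geq\Theta_{G,H}$ extends from the integers
to all $s\geq0$. So the sequence $N_0(s),\phi_1(s),\dots,\phi_d(s)$ is obtained
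from a convex sequence by increasing its first term, and is convex. The same
applies to the $\psi_j$. This is condition (1), and Theorem~\ref{main} gives $B$.
\end{proof}

\section{Extensions of the base field}
Theorem~\ref{main} uses only the restrictions of the Fitting ideals to the curves
$t=1$ and $t=q$. Other regular curves give other invariants. Let $k_n$ be the
extension of $k$ of degree $n$, and let $C_n(t)$ be the $n$-th cyclotomic
polynomial.

\begin{prop}\label{ext}
Fix a prime $\ell$. The polynomial $f$ and the ideals $\overline{\gb_j(B)}$ at
the maximal ideals containing $\ell$ determine
\begin{enumerate}
\item the Galois modules $B(\kk)[\ell]$ and $\ker\bigl(C_n(F)|B(\kk)_\ell\bigr)$
for all $n$;
\item the group $B(k_n)_\ell$, and for $\ell\neq p$ also $B^\vee(k_n)_\ell$,
whenever $\ell\nmid n$ or $\ell>d+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T=T_\gm(B)$. Suppose that $z\in R$ does not divide $f$, and that $R/(z)$ is
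a discrete valuation ring. The $R/(z)$-module $T/zT$ is a sum of $d$ cyclic
modules of finite length. The total length of the $d-j$ shortest of them is the
valuation of the image of $f_j\gb_j(B)$ in $R/(z)$. This number depends only on
$\overline{\gb_j(B)}$, because the ideals of $R/(z)$ are integrally closed.
Taking $z=\ell$ and $z=C_n(t)$ we get (1).

If $\ell\nmid n$, then in each $R$ the element $t^n-1$ is either a unit or a unit
times a single cyclotomic polynomial. So $T/(F^n-1)T$ is determined. Now let
$\ell>d+1$ and $n=\ell^rn'$ with $\ell\nmid n'$. If $t^{n'}-1\notin\gm$, then
$T/(F^n-1)T=0$. Otherwise $E=F^{n'}-1$ is nilpotent on $T/\ell T$, so
$E^{\ell-2}T\subset\ell T$. Hence $(1+E)^\ell-1=\ell E(1+EY)$ for an endomorphism
$Y$ of $T$ commuting with $E$, and $1+EY$ is invertible. By induction,
$(F^n-1)T=\ell^rET$. Thus each of the elementary divisors of $E$ on $T$ is
multiplied by $\ell^r$. For $B^\vee$ replace $t$ by $q/t$.
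\end{proof}

Theorem~\ref{fitt} and the formulas in this proof describe all the simultaneous
values of these invariants in any isogeny class. In particular, for
$\ell>2\dim A+1$ they describe all possible sequences of groups
$(B(k_n)_\ell)_{n\geq1}$. We do not obtain a classification of the groups
$B(k_n)_\ell$ for the primes $\ell\leq2\dim A+1$ that divide $n$. There the curve
$t^n=1$ is singular, and the proof of Proposition~\ref{ext} does not apply.

\end{document}
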